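\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\o}{\mathfrak{o}}
\newcommand{\Cc}{C_c^{\infty}}
\newcommand{\bs}{\backslash}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title[The Geometric Expansion for Galois Periods of $\SL_2$]
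{A Short Proof of the Geometric Expansion for Galois Periods of $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mahendraker has shown that the geometric side of the relative trace formula for
$\SL_{2,F}\subset\Res_{E/F}\SL_{2,E}$ converges, is linear in the truncation
parameter, and has an explicit fine expansion. We obtain all three statements from
one direct evaluation, whose main estimate compares an adelic Riemann sum with its
integral. The argument is valid for every real truncation parameter. It also
corrects the domain of integration and a factor of $2$ in the weighted term.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

The work of Labesse and Langlands \cite{LL} on $L$-packets for $\SL_2$ rests on
knowing every term of the trace formula explicitly. To study periods over
$\SL_{2,F}$ of automorphic forms on $\SL_{2,E}$ in the same way, where $E/F$ is a
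quadratic extension of number fields, one needs the same knowledge of a relative
trace formula (RTF). Its geometric side was worked out by Mahendraker \cite{M}.

The proof in \cite{M}, the only one we know of, follows the plan that Arthur
\cite{A} designed for groups of any rank. Convergence comes first, by way of
Zydor's relative partition of unity, a Cayley transform and a retraction onto the
Levi symmetric space. Linearity in the truncation parameter is then deduced from a
combinatorial identity for cones. Only after this are the terms evaluated. The
weighted terms require a second convergence proof and an asymptotic comparison of
two kernels, and the unipotent terms are moved to $\GL_2$ and then to $\PGL_2$.

\subsection*{What is Proved?}

We reprove the convergence theorem and the fine geometric expansion of \cite{M},
which are the second and third theorems of its introduction, without any of these
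steps and without using any result of that paper. (Its first theorem is a formal
identity for general Galois pairs, conditional on convergence. It is independent of
the other two and is not discussed here.)

Two observations account for the saving. First, each fiber of the invariant map is
an affine quadric in $\mathfrak{sl}_2$, and in the resulting \emph{linear}
coordinates the Borel kernel is simply an integral over lines in this quadric.
Second, each truncated kernel is \emph{exactly} a sum of at most two series which
unfold to absolutely convergent integrals. Evaluating these integrals therefore
proves convergence and linearity as well.

\subsection*{Convergence and the Fine Geometric Expansion}

Let $G'=\SL_{2,F}$, $G=\Res_{E/F}\SL_{2,E}$ and $X=G/G'$, with
$E=F(\sqrt\tau)$. The remaining notation, including the truncated kernel
$k^T_{f,\o}$ of a geometric datum $\o$, is recalled in
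Section~\ref{sec:notation}.

\begin{introthm}[Convergence and Linearity]\label{thm:conv}
Let $f\in\Cc(X(\A))$. For every $T\in\R$,
\[
 \sum_{\o}\int_{[G']}|k^T_{f,\o}(x)|\,dx<\infty,
\]
and only finitely many $\o$, independent of $T$, contribute. There are constants
$J_\o(f)$ such that
\[
 J^T_\o(f)\coloneqq\int_{[G']}k^T_{f,\o}(x)\,dx
 =J_\o(f)+T\vol([M']^1)\sum_{\eta\in\o\cap M(F)}f_M(\eta).
\]
In particular $J^T_{geom}(f)=\sum_\o J^T_\o(f)$ is a linear polynomial in $T$.
\end{introthm}

The coefficient of $T$ is the contribution of $\o\cap M(F)$ to the RTF of the Levi
symmetric space, as in \cite{M}.

\begin{introthm}[Fine Geometric Expansion]\label{thm:fine}
Let $f\in\Cc(X(\A))$ and let $\o$ be a geometric datum.
\begin{enumerate}
\item If $\o$ is elliptic and $\eta\in\o$, the $G'(F)$-orbits in $\o$ have
representatives $\eta_\xi$ indexed by $H^1(F,G'_\eta)$, and
\[
 J_\o(f)=\sum_{\xi}\vol([G'_{\eta_\xi}])
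 \int_{G'_{\eta_\xi}(\A)\bs G'(\A)}f(x^{-1}\eta_\xi x)\,dx .
\]
\item If $\o$ is regular semisimple and not elliptic, choose $\eta\in\o$ diagonal,
so that $G'_\eta=M'$. With $v(x)=H(x)+H(wx)$,
\[
 J_\o(f)=-\vol([M']^1)\int_{M'(\A)\bs G'(\A)}f(x^{-1}\eta x)\,v(x)\,dx .
\]
\item If $\o$ is the unipotent datum containing $\pm1$, put
$h(b)=\int_{K'}f\bigl(k^{-1}\mat{\pm1}{\sqrt\tau\,b}{0}{\pm1}k\bigr)\,dk$. Then
\[
 J_\o(f)=\vol([G'])f(\pm1)
 +\sum_{\kappa^2=1,\ \kappa\ne1}Z(h,\kappa|\cdot|)
 +\frac{d}{ds}\,sZ(h,|\cdot|^{1+s})\Big|_{s=0},
\]
where $\kappa$ runs over idele class characters and the sum is finite. The zeta
integrals $Z(h,\kappa|\cdot|^s)$ coincide with the integrals
$Z(f^\kappa,\kappa|\cdot|^s)$ used in \cite{M}.
\end{enumerate}
\end{introthm}

In \cite{M}, part (2) is printed with an extra factor $2$ and with the domain
$M'(\A)^1\bs G'(\A)$. That integral diverges in general, so a correction is
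necessary; see Remark~\ref{rem:correction}.

The ingredients of the proof come from the classical trace formula, and what we
contribute is their arrangement for $X$. The weight $v$, and the device of
replacing a unipotent integral by a sum, are those of
\cite[\S16]{JL}, \cite{GJ} and \cite[\S8]{A}. The treatment of zeta integrals is
Tate's \cite{T}. Quadratic characters enter the unipotent term as in
\cite[\S5]{LL}; see also \cite[\S3]{HW} and \cite[\S4]{L}, which are the closest
computations to ours. In linear coordinates our kernels are those of Chaudouard's
trace formula for Lie algebras \cite{C}, although we need none of its results.
That the truncation parameter need not be large was shown for Arthur's formula by
Hoffmann \cite{H}. Finally, sorting unipotent points by their fixed line is the
Springer-resolution idea of \cite{M}.

\part{The Truncated Kernel}

\section{Notation and Conventions}\label{sec:notation}

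\subsection{Groups}

Write $\A$ for the adeles of $F$, $C=F^\times\bs\A^\times$ for the idele class
group, and $C^1$ for its compact subgroup of norm one. Note that the norm
$|\cdot|$ is bounded on the ideles lying in any compact subset of $\A$. The symbol
$\1[\cdots]$ is $1$ if the enclosed condition holds and $0$ otherwise.

Let $\theta$ be the Galois involution of $G$. As usual $g\mapsto g\theta(g)^{-1}$
identifies $X$ with $\{\eta\in G:\eta\theta(\eta)=1\}$, and $G'$ acts on it by
$\eta^x\coloneqq x^{-1}\eta x$. Let $B=MN$ and $B'=M'N'$ be the upper triangular
subgroups of $G$ and $G'$, with $M$ and $M'$ diagonal, and let $K'$ be the standard
maximal compact subgroup of $G'(\A)$. Put
\[
 n(u)=\mat1u01,\quad m(a)=\mat a00{a^{-1}},\quad w=\mat01{-1}0,\quad
 H(n(u)m(a)k)=\log|a|\quad(k\in K').
\]
We use two standard facts of reduction theory \cite{G}. Given $x\in G'(\A)$ and
$T\in\R$, only finitely many $\delta\in B'(F)\bs G'(F)$ satisfy $H(\delta x)>T$.
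Also, there is a $T_0$ such that $G'(\A)=G'(F)\{x:H(x)\ge T_0\}$.

\subsection{Measures}

Give $G'(\A)$ the Tamagawa measure, and give $F\bs\A$ and $K'$ volume one. Let
$da$ be the Haar measure on $\A^\times\simeq M'(\A)$ for which
\begin{equation}\label{eq:iwasawa}
 \int_{B'(F)\bs G'(\A)}\varphi(x)\,dx
 =\int_{K'}\int_C\int_{F\bs\A}\varphi(n(u)m(a)k)\,|a|^{-2}\,du\,da\,dk .
\end{equation}
The constant $c=\vol([M']^1)$ is characterized by
$\int_C\varphi(\log|a|)\,da=c\int_\R\varphi(\sigma)\,d\sigma$. By
\eqref{eq:iwasawa}, the region $H>T$ in $B'(F)\bs G'(\A)$ has finite volume
$\frac c2e^{-2T}$. Zeta integrals
\[
 Z(h,\kappa|\cdot|^s)=\int_{\A^\times}h(y)\kappa(y)|y|^s\,d^\times y
\]
are formed with the Haar measure $d^\times y$ equal to \emph{one half} of $da$
(see Remark~\ref{rem:measure}).

\subsection{Geometric Data and Kernels}

The geometric data are the sets $\o=\{\eta\in X(F):\frac12\tr\eta=t\}$, for
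$t\in F$. By Hilbert's Theorem 90, each $\eta\in\o\cap M(F)$ equals
$\gamma\theta(\gamma)^{-1}$ for some $\gamma\in M(F)$. For $f\in\Cc(X(\A))$ put
\[
 I_\eta(x)=\int_{N(\A)/N'(\A)}f\bigl(x^{-1}\gamma n\,\theta(\gamma n)^{-1}x\bigr)\,dn,
 \qquad f_M(\eta)=\int_{K'}I_\eta(k)\,dk,
\]
where $dn$ gives the rational points covolume one. The kernels of \cite{M} are
$k_{f,B,\o}=\sum_{\eta\in\o\cap M(F)}I_\eta$ and
\begin{equation}\label{eq:kernel}
 k^T_{f,\o}(x)=\sum_{\eta\in\o}f(\eta^x)
 -\sum_{\delta\in B'(F)\bs G'(F)}\1[H(\delta x)>T]\,k_{f,B,\o}(\delta x).
\end{equation}
From now on $f$, $T$ and $t$ are fixed, and implied constants may depend on them.

\section{The Kernel in Linear Coordinates}

\subsection{The Quadric}

Set $\Delta=(t^2-1)/\tau$. For $r\in F$ with $r^2=\Delta$, and $b\in\A$, define
\[
 \eta(r,b)=t+\sqrt\tau\begin{pmatrix}r&b\\0&-r\end{pmatrix}\in X(\A).
\]
Multiplying matrices gives
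\begin{equation}\label{eq:conj}
 \eta(r,b)^{n(u)m(a)}=\eta\bigl(r,\,a^{-2}(b+2ru)\bigr).
\end{equation}

\begin{lemma}\label{lem:quadric}
We have $\o=\{t+\sqrt\tau\,Y:Y\in\mathfrak{sl}_2(F),\ \det Y=-\Delta\}$. Its upper
triangular elements are the $\eta(r,b)$ with $r^2=\Delta$ and $b\in F$, and
\[
 I_{\eta(r,0)}(x)=\int_\A f(\eta(r,b)^x)\,db .
\]
\end{lemma}

\begin{proof}
For $g\in\SL_2(E)$ we have $g^{-1}=\tr g-g$, so $g\in X(F)$ if and only if
$g+\theta(g)=\tr g$. This says that $g$ is a scalar in $F$ plus $\sqrt\tau\,Y$,
with $Y\in\mathfrak{sl}_2(F)$. As $\det(t+\sqrt\tau\,Y)=t^2+\tau\det Y$, the first
two claims follow. For the last, write $\gamma=\diag(z,z^{-1})$ and represent
$N(\A)/N'(\A)$ by $n=n(\sqrt\tau\,u)$, $u\in\A$. Then
$\gamma n\,\theta(\gamma n)^{-1}=\eta(r,2z\bar z\,u)$, and $|2z\bar z|=1$ by the
product formula.
\end{proof}

The datum $\o$ is \emph{elliptic} if $\Delta$ is not a square, \emph{regular
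semisimple and not elliptic} if $\Delta$ is a non-zero square, and
\emph{unipotent} if $\Delta=0$. This agrees with the classification in \cite{M} by
the algebra $F[\lambda]/(\lambda^2-2t\lambda+1)\simeq
F[\lambda]/(\lambda^2-\tau\Delta)$.

\subsection{A Riemann Sum}

For $r^2=\Delta$ and $k\in K'$, put $h_{r,k}(b)=f(\eta(r,b)^k)$ and
$h_r=\int_{K'}h_{r,k}\,dk$. Thus $f_M(\eta(r,0))=\int_\A h_r$. Since $K'$ is
compact, the $h_{r,k}$ are supported in a common compact subset of $\A$, are
invariant under a common open subgroup of the finite adeles, and have each
archimedean derivative bounded uniformly in $k$.

\begin{lemma}\label{lem:riemann}
Uniformly in $k\in K'$, $u\in\A$ and $y\in\A^\times$,
\[
 \sum_{b\in F}h_{r,k}(y(b+u))=|y|^{-1}\int_\A h_{r,k}+O(|y|).
\]
\end{lemma}

\begin{proof}
By Poisson summation, the error is at most
$|y|^{-1}\sum_{\beta\in F^\times}|\widehat h_{r,k}(\beta/y)|$, which depends only
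on the class of $y$ in $C$. Let $D=[F:\Q]$. As $C^1$ is compact, we may take
$y=\rho y_0$, where $y_0$ lies in a fixed compact set of ideles and
$\rho=|y|^{1/D}$ is embedded diagonally at the infinite places. Uniformly in $k$,
the value $\widehat h_{r,k}(\beta)$ is $O(\|\beta_\infty\|^{-2D})$ and vanishes
unless the finite part of $\beta$ lies in a fixed compact set. So only the $\beta$
in a fixed fractional ideal $\Lambda$ contribute. This is a lattice in
$F\otimes_\Q\R\simeq\R^D$, and the error is
\[
 \ll|y|^{-1}\rho^{2D}\sum_{0\ne\beta\in\Lambda}\|\beta_\infty\|^{-2D}\ll|y|.
 \qedhere
\]
\end{proof}

\part{The Fine Geometric Expansion}

\section{The Elliptic Terms}

\begin{proposition}\label{prop:ell}
If $\Delta$ is not a square, then $k^T_{f,\o}$ is integrable and $J^T_\o(f)$
equals the expression in Theorem~\ref{thm:fine}(1).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:quadric}, $k_{f,B,\o}=0$ and every $\eta\in\o$ has lower left
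entry $\sqrt\tau\,q$ with $q\in F^\times$. Conjugation by $n(u)m(a)$ replaces $q$
by the idele $a^2q$, of norm $|a|^2$. The $K'$-conjugates of $\supp f$ fill a
compact set. Hence there is a $T_1$ such that $f(\eta^x)=0$ for all $\eta\in\o$
once $H(x)>T_1$. The continuous function $\sum_{\eta\in\o}|f(\eta^x)|$ on $[G']$
is thus supported in the image of $\{T_0\le H\le T_1\}$, which is compact, and so
it is integrable.

We may therefore integrate one $G'(F)$-orbit at a time, which gives the stated
terms. The matrices $Y$ have the same two distinct eigenvalues, so $\o$ is the set
of rational points of one geometric orbit. As $H^1(F,\SL_2)$ is trivial, its
rational orbits are indexed by $H^1(F,G'_\eta)$.
\end{proof}

\section{The Regular Semisimple Terms}

\begin{proposition}\label{prop:split}
If $\Delta=r^2\ne0$ and $\eta=\eta(r,0)$, then $k^T_{f,\o}$ is integrable and
\[
 J^T_\o(f)=c\int_{M'(\A)\bs G'(\A)}f(\eta^x)\,\bigl(2T-v(x)\bigr)\,dx .
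\]
The coefficient of $T$ is $c\int_\A(h_r+h_{-r})$.
\end{proposition}

\begin{proof}
Each $Y$ in Lemma~\ref{lem:quadric} has a rational eigenbasis, which can be scaled
to have determinant one. So $\o$ consists of the $\eta^\gamma$, for
$\gamma\in M'(F)\bs G'(F)$. The point $\eta^\gamma$ has exactly two eigenlines.
Accordingly $\delta\eta^\gamma\delta^{-1}$ is upper triangular for exactly two
cosets $\delta\in B'(F)\bs G'(F)$, those of $\gamma$ and $w\gamma$. Put
\[
 R(x)=\sum_{\zeta\in\o\cap B(F)}f(\zeta^x)-k_{f,B,\o}(x),\qquad
 \psi(x)=1-\1[H(x)>T]-\1[H(wx)>T].
\]
Substituting for $k_{f,B,\o}$ in \eqref{eq:kernel} gives the identity
\begin{equation}\label{eq:split}
 k^T_{f,\o}(x)=\sum_{\gamma\in M'(F)\bs G'(F)}f(\eta^{\gamma x})\,\psi(\gamma x)
 +\sum_{\delta\in B'(F)\bs G'(F)}\1[H(\delta x)>T]\,R(\delta x).
\end{equation}

\emph{The second series is integrable, with integral zero.} It unfolds to the
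integral of $R$ over the region $H>T$ of $B'(F)\bs G'(\A)$. By \eqref{eq:conj} and
Lemma~\ref{lem:quadric}, with $y=a^{-2}$,
\[
 R(n(u)m(a)k)=\sum_{\pm}\Bigl(\sum_{b\in F}h_{\pm r,k}\bigl(y(b\pm2ru)\bigr)
 -|y|^{-1}\int_\A h_{\pm r,k}\Bigr).
\]
By Lemma~\ref{lem:riemann} this is bounded on the region, which has finite volume.
Its integral over $u\in F\bs\A$ vanishes, because $2r\in F^\times$. Now apply
\eqref{eq:iwasawa}.

\emph{The first series gives the formula.} It unfolds to
\[
 \int_{M'(\A)\bs G'(\A)}f(\eta^x)\int_C\psi(m(a)x)\,da\,dx .
\]
With $\sigma=\log|a|$ we have
\[
 \psi(m(a)x)=\1[\sigma\le T-H(x)]-\1[\sigma<H(wx)-T].
\]
This function of $\sigma$ has constant sign and integral $2T-v(x)$. So the inner
integral is $c\,(2T-v(x))$, and that of $|\psi|$ is $c\,|2T-v(x)|$. The quotient
$M'(\A)\bs G'(\A)$ is covered by the points $x=n(u)k$, with measure $du\,dk$, and
$f(\eta^x)=h_{r,k}(2ru)$ has compact support in $(u,k)$. This proves absolute
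convergence and the formula.

It also shows that the coefficient of $T$ is $2c\int_\A h_r$. Since $r$ may be
replaced by $-r$ throughout, the coefficient equals $2c\int_\A h_{-r}$ as well.
\end{proof}

\section{The Unipotent Terms}

Here $t=\pm1$ and $r=0$, and $h=h_0$ is the function in
Theorem~\ref{thm:fine}(3).

\begin{proposition}\label{prop:unip}
If $\Delta=0$, then $k^T_{f,\o}$ is integrable and $J^T_\o(f)$ equals the
expression in Theorem~\ref{thm:fine}(3) plus $cT\int_\A h$.
\end{proposition}

The torus $M'$ acts on the coordinate $b$ through squares. We deal with this on
the torus itself.

\begin{lemma}\label{lem:squares}
Let $\Theta$ be a Borel function on $C$ with
$\Theta(y)\ll|y|\,\1[|y|\le L]$ for some $L$. Suppose that $\Theta$ is invariant
under an open subgroup $U$ of $\widehat{\mathcal O}_F^\times$. Then
\[
 \int_C\Theta(a^{-2})\,da=\sum_{\kappa^2=1}\int_C\Theta(y)\kappa(y)\,d^\times y,
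\]
and only finitely many terms on the right are non-zero.
\end{lemma}

\begin{proof}
Since $C\simeq C^1\times\R_{>0}$, the groups $C$ and $C^1$ have the same
characters with $\kappa^2=1$. For $z\in C^1$ put
$\phi(z)=\int_C\Theta(za^{-2})\,da$. This function is invariant under $U$ and
under squares. These generate an open subgroup of $C^1$, because the squares in
$C$ contain the identity component of $(F\otimes_\Q\R)^\times$. So $\phi$ factors
through a finite group killed by $2$. With $dz$ of total mass one, Fourier
inversion on that group gives the finite sum
\[
 \phi(1)=\sum_{\kappa^2=1}\int_{C^1}\phi(z)\kappa(z)\,dz
 =\sum_{\kappa^2=1}\int_C\int_{C^1}(\Theta\kappa)(za^{-2})\,dz\,da .
\]
The inner integral depends only on $\log|a^{-2}|=-2\log|a|$. Hence replacing
$a^{-2}$ by $y$ replaces $da$ by $d^\times y$, and the variable $z$ can then be
absorbed into $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unip}]
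A non-zero nilpotent $Y$ preserves exactly one line in $F^2$. So each point of
$\o$ other than the scalar $t$ equals $\eta(0,b)^\delta$ for a unique
$b\in F^\times$ and a unique $\delta$ in a set of representatives for
$B'(F)\bs G'(F)$. Thus
\[
 k^T_{f,\o}(x)=f(t)+\sum_{\delta\in B'(F)\bs G'(F)}\Psi(\delta x),
\]
where
\[
 \Psi(x)=\sum_{b\in F^\times}f(\eta(0,b)^x)-\1[H(x)>T]\int_\A f(\eta(0,b)^x)\,db .
\]
By \eqref{eq:conj}, $|a|^{-2}\Psi(n(u)m(a)k)=\Theta_k(a^{-2})$, where
\[
 \Theta_k(y)=|y|\sum_{b\in F^\times}h_{0,k}(yb)-\1[|y|<e^{-2T}]\int_\A h_{0,k}.
\]
Since $|yb|=|y|$ and the $h_{0,k}$ have common compact support, $\Theta_k(y)=0$
for $|y|$ larger than some $L$. For $|y|\le L$, Lemma~\ref{lem:riemann} gives
\[
 \Theta_k(y)=\1[|y|\ge e^{-2T}]\int_\A h_{0,k}-|y|\,h_{0,k}(0)+O(|y|^2)\ll|y|,
\]
uniformly in $k$. By \eqref{eq:iwasawa}, $\Psi$ is integrable on
$B'(F)\bs G'(\A)$, and so $k^T_{f,\o}$ is integrable on $[G']$.

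Let $\Theta=\int_{K'}\Theta_k\,dk$. It is given by the same formula with $h$ in
place of $h_{0,k}$. As $h\in\Cc(\A)$ is invariant under multiplication by an open
subgroup of $\widehat{\mathcal O}_F^\times$, Lemma~\ref{lem:squares} applies:
\[
 J^T_\o(f)=\vol([G'])f(t)+\sum_{\kappa^2=1}L_\kappa(0),\qquad
 L_\kappa(s)\coloneqq\int_C\Theta(y)\kappa(y)|y|^s\,d^\times y .
\]
The bound on $\Theta$ makes $L_\kappa$ holomorphic for $\Re s>-1$. For $\Re s>0$
the two terms of $\Theta$ can be integrated separately. A non-trivial $\kappa$ has
mean zero on $C^1$, so
\[
 L_\kappa(s)=Z(h,\kappa|\cdot|^{1+s})
 -\1[\kappa=1]\,\frac c2\,\frac{e^{-2sT}}{s}\int_\A h .
\]
This identity continues the zeta integral to $\Re s>-1$. If $\kappa\ne1$, it gives
$L_\kappa(0)=Z(h,\kappa|\cdot|)$. If $\kappa=1$, multiply by $s$ and differentiate
at $s=0$ to get
\[
 L_1(0)=\frac{d}{ds}\,sZ(h,|\cdot|^{1+s})\Big|_{s=0}+cT\int_\A h .\qedhere
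\]
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorems~\ref{thm:conv} and~\ref{thm:fine}]
Every argument of $f$ in \eqref{eq:kernel} has half-trace $t$. The half-traces of
the points of $\supp f$ form a compact subset of $\A$, which meets $F$ in a finite
set. So $k^T_{f,\o}=0$ for all $\o$ outside a finite set independent of $T$.

Propositions~\ref{prop:ell}, \ref{prop:split} and~\ref{prop:unip} show that each
kernel is integrable and that its integral is linear in $T$, with the stated
constant term. In all three cases the coefficient of $T$ is
$c\sum_{r^2=\Delta}\int_\A h_r=c\sum_{\eta\in\o\cap M(F)}f_M(\eta)$.

It remains to compare $h$ with the functions of \cite{M}. In our coordinates these
are
\[
 f^\kappa(b)=\int_{\widetilde K}\kappa(\det k)\,f(\eta(0,\lambda b)^k)\,dk,
\]
where $\widetilde K$ is the standard maximal compact subgroup of $\PGL_2(\A)$,
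of mass one, and $\lambda$ is $2$ for $t=1$ and $-\tau$ for $t=-1$. Now
$\widetilde K$ is the image of the set of $\diag(e,1)k$, where $k\in K'$ and $e$
runs over the compact group of ideles with $|e_v|_v=1$ at every place. Therefore
$f^\kappa(b)=\int\kappa(e)\,h(\lambda b/e)\,de$, with $de$ of mass one. The
substitution $y\mapsto ye/\lambda$, together with $\kappa(e)^2=1$ and
$\lambda\in F^\times$, gives
$Z(f^\kappa,\kappa|\cdot|^s)=Z(h,\kappa|\cdot|^s)$.
\end{proof}

\begin{remark}\label{rem:correction}
The function $f(\eta^x)v(x)$ in Theorem~\ref{thm:fine}(2) is left invariant under
all of $M'(\A)$, and $M'(\A)/M'(\A)^1\simeq\R$. Its integral over
$M'(\A)^1\bs G'(\A)$, as printed in \cite{M}, therefore diverges unless it
vanishes almost everywhere. It does not vanish if $f(\eta)\ne0$, since
$v(n(u)k)=-\log\|(1,u)\|$ for the standard adelic height. The extra factor $2$
arises in \cite{M} from adding a contribution of length $2T-v(x)$ for each of the
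sets $\psi=1$ and $\psi=-1$, although for given $x$ at most one of them meets
$M'(\A)x$. With both corrections, the coefficient of $T$ agrees with the parabolic
descent formula of \cite{M} itself.
\end{remark}

\begin{remark}\label{rem:measure}
In \cite{M} the measure in the zeta integrals is fixed implicitly, by the Iwasawa
decomposition of $\PGL_2$ after Fourier inversion from $\SL_2$. That inversion
preserves the volume of the region $H>T$. This volume is $\frac c2e^{-2T}$ on
$\SL_2$. On $\PGL_2$, where $H(\diag(y,1))=\frac12\log|y|$, it is
$\vol(C^1)e^{-2T}$. So the measure in \cite{M} has $\vol(C^1)=c/2$, as does our
$d^\times y$.
\end{remark}

\end{document}
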